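# A short proof that just must testing coincides with just failures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van Glabbeek characterised must testing under justness, on Petri nets with read arcs, as reverse inclusion of Vogler's fair failures. We give a one-page proof from the definitions. Each test determines a set of forbidden failures, and a net must pass the test exactly when it has none of them. Every single failure can be forbidden, so both implications follow at once. No finiteness or safeness assumption is needed. An appendix shows that the treatment of transitions with empty preset affects the truth of the statement.

## 1. Introduction

**Previous work.** Must testing is due to De Nicola and Hennessy [1]. Vogler [2] introduced the fair failure preorder on Petri nets with read arcs and proved that it is a precongruence for parallel composition. Van Glabbeek renamed it the *just failures* preorder and showed that it coincides with must testing when the complete runs are the just ones [3, Theorem 2]. He proved an analogue for I/O automata in [4].

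The proof in [3] is the only one I know. It has four stages.

1. Five claims relate the transitions enabled by a path of a parallel composition to those enabled by its projections (Appendix B, Claims 1–5).
2. A formula gives all just failures of a parallel composition, using shuffles of possibly infinite words and three sets of blocked actions (Claim 6). This is the content of Vogler's precongruence theorem.
3. That formula does not record success, so both halves of its proof are run again with success tracked (Appendix C). This gives one implication.
4. The other implication rests on a separate assertion about a special test composed with an arbitrary net (Section 8). Its verification is left to the reader.

**What is new.** We give each test $T$ a meaning of its own, a set $O(T)$ of the same type as the failure set $F(N)$ of a net. We then prove

$$N \text{ must pass } T \iff F(N)\cap O(T)=\emptyset .$$

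This is the only argument about a composed net, and it serves both implications. Stage 1 becomes a single equivalence. Stages 2 and 3, with their shuffles and blocking-set calculus, are replaced by the observation that two sets of labels are disjoint. Stage 4 becomes the inspection of one path of the test, with no second net involved.

Section 3 is the entire proof, and it uses no outside result. As a by-product, each net has a single test that recognises exactly its refinements (Section 4).

Projecting and merging paths are standard techniques, also used in [3]. The chain-shaped test below follows the tests of [1] and the universal test of [3]. I claim no novelty for these ingredients.

**Scope.** The proof covers all nets: infinite, unsafe, weighted, and with read arcs. For a transition with empty preset we adopt the interpretation offered in [3, Section 4], that it has an implicit private place. Some such convention is necessary, because if the definitions of [3] are applied literally to these transitions, one implication of the theorem is false. The appendix gives a counterexample. It also proves, under the literal reading, the other implication for all nets and the full equivalence for nets without visible transitions of this kind.

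## 2. Definitions and statement

**Nets.** Fix a set $\mathcal A$ of visible actions and two further labels, $\tau$ and $w$. Multisets of places are functions into $\mathbb N$, added and compared pointwise. A *marking* is such a multiset.

A *net* has a set of places, an initial marking $M_0$, and a set of transitions. Each transition $t$ has a label in $\mathcal A\cup\{\tau\}$ and three multisets of places, $\mathrm{pre}(t)$, $\mathrm{read}(t)$ and $\mathrm{post}(t)$. Put

$$\mathrm{need}(t)=\mathrm{pre}(t)+\mathrm{read}(t).$$

A marking $M$ *enables* $t$ if $\mathrm{need}(t)\le M$. Firing $t$ then *consumes* $\mathrm{pre}(t)$ and leads to $M-\mathrm{pre}(t)+\mathrm{post}(t)$.

A *path* $\pi=M_0t_1M_1t_2\cdots$ is a sequence of firings that is infinite or ends in a marking. Its *trace* $\mathrm{tr}(\pi)$ is its sequence of labels with the $\tau$'s deleted.

**Justness.** A transition $t$ is *pending on $\pi$ from position $k$* if $M_k$ enables $t$ and no $t_j$ with $j>k$ consumes from a place in $\mathrm{need}(t)$. Those places can then only gain tokens, so $t$ is also pending from every later position.

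We call $t$ *pending* if it is pending from some position, and write $P(\pi)$ for the set of labels of pending transitions. The path is *just* if $P(\pi)=\emptyset$. The *just failures* of a net $N$ are

$$F(N)=\{(\mathrm{tr}(\nu),X)\;:\;\nu\text{ is a path of }N,\ X\subseteq\mathcal A,\ P(\nu)\subseteq\mathcal A\setminus X\}.$$

**Tests.** A *test* $T$ is a net that may also use the label $w$. The composition $T\|N$ has the disjoint union of the places of $T$ and $N$, with their initial tokens. Its transitions are:

- $(u,v)$, for $u$ in $T$ and $v$ in $N$ with the same label in $\mathcal A$;
- $(u,*)$, for $u$ in $T$ labelled $\tau$ or $w$;
- $(*,v)$, for $v$ in $N$ labelled $\tau$.

A pair inherits its label from its components. Its three multisets are the sums of theirs, with $*$ contributing nothing.

A path of $T$ or of $T\|N$ is *successful* if one of its markings enables a $w$-transition. The net $N$ *fails* $T$ if $T\|N$ has a just unsuccessful path. Otherwise $N$ *must pass* $T$. Write $N\sqsubseteq_{\rm must}N'$ if $N'$ must pass every test that $N$ must pass.

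**Theorem** (van Glabbeek). *For all nets $N$ and $N'$,*

$$N\sqsubseteq_{\rm must}N'\iff F(N')\subseteq F(N).$$

**Agreement with [3].** There are four differences in presentation.

(a) The right-hand side is written $N\sqsubseteq^J N'$ in [3]. There a path is *$B$-just* if $P(\nu)\subseteq B$. The preorder requires, for each $B\subseteq\mathcal A$, that every set of traces containing the $B$-just traces of $N$ also contains those of $N'$. Taking the least such set shows that this means $F(N')\subseteq F(N)$.

(b) In [3] the visible labels of $T\|N$ are renamed to $\tau$. This affects neither justness nor success.

(c) Call $t$ a *source* if $\mathrm{pre}(t)$ is empty. In [3] nets and tests are *finitary*: the initial marking, each postset and the set of sources are countable. Our proof works for any class of tests containing those of Lemma 2. These are finitary and have no sources or read arcs.

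(d) The relation "$\pi$ enables $t$" of [3] says that $t$ is pending and occurs only finitely often in $\pi$. The second clause is automatic unless $t$ is a source. For a source, [3] interprets it as an implicit private place, whose token $t$ consumes and returns. We make these places explicit in each given net and test. This preserves firing sequences and the just failures as defined in [3]. Afterwards no net, test or composition has a source, so the two definitions coincide.

## 3. The proof

Define the *offers* of a test by looking at the test alone:

$$O(T)=\{(\mathrm{tr}(\rho),P(\rho))\;:\;\rho\text{ is an unsuccessful path of }T,\ \tau\notin P(\rho)\}.$$

On an unsuccessful path no $w$-transition fires or is pending. So an offer, like a failure, consists of a word over $\mathcal A$ and a subset of $\mathcal A$.

**Lemma 1.** *$N$ fails $T$ if and only if $F(N)\cap O(T)\neq\emptyset$.*

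*Proof.* A path $\pi$ of $T\|N$ projects to a path $\rho$ of $T$ and a path $\nu$ of $N$. The $w$-transitions involve only places of $T$, so $\pi$ is unsuccessful exactly when $\rho$ is. In that case $\rho$ and $\nu$ have the same trace.

Conversely, any paths $\rho$ of $T$ and $\nu$ of $N$ with the same trace are the projections of some $\pi$. Synchronise their visible steps in order. In each gap before, between or after these synchronisations, alternate their $\tau$-steps, letting one path continue alone if the other has none left in that gap. Only a final gap can be infinite, so every step is taken. The result is a path because $T$ and $N$ share no places.

Let $\pi$ have projections $\rho$ and $\nu$, and count $*$ as always pending. For every transition $(u,v)$ of $T\|N$,

$$(u,v)\text{ is pending on }\pi\iff u\text{ is pending on }\rho\ \text{ and }\ v\text{ is pending on }\nu.\tag{1}$$

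Indeed, a position $k$ of $\pi$ induces positions $i$ of $\rho$ and $j$ of $\nu$. Since the places are disjoint, $(u,v)$ is pending from $k$ exactly when $u$ is pending from $i$ and $v$ from $j$. This gives "$\Rightarrow$". It also gives "$\Leftarrow$", because being pending persists and $k$ can be chosen so that $i$ and $j$ are at or beyond any two given positions.

By (1), an unsuccessful $\pi$ is just exactly when neither $P(\rho)$ nor $P(\nu)$ contains $\tau$ and the two sets are disjoint. Equivalently,

$$\tau\notin P(\rho)\quad\text{and}\quad P(\nu)\subseteq\mathcal A\setminus P(\rho).$$

With $\sigma$ the common trace, this says that $\rho$ witnesses $(\sigma,P(\rho))\in O(T)$ and $\nu$ witnesses $(\sigma,P(\rho))\in F(N)$. ∎

**Lemma 2.** *For every finite or infinite word $\sigma$ over $\mathcal A$ and every $X\subseteq\mathcal A$, there is a test $T_{\sigma,X}$ with $O(T_{\sigma,X})=\{(\sigma,X)\}$.*

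*Proof.* Let $\sigma=a_1a_2\cdots$ have length $n\le\omega$. Take places $q$, $g$, and $p_i$ for $i\in\mathbb N$ with $i\le n$. The initial marking is $p_0+q$, and there are no read arcs. The transitions, written $\mathrm{pre}\xrightarrow{\rm label}\mathrm{post}$, are

$$p_i\xrightarrow{a_{i+1}}p_{i+1},\qquad p_i\xrightarrow{\tau}g,\qquad q\xrightarrow{x}g,\qquad g\xrightarrow{w}\emptyset\qquad(i<n,\ x\in X).$$

A path is unsuccessful exactly when it never marks $g$. So the unsuccessful paths are the prefixes of the path $\rho$ that follows the whole chain $p_0,p_1,\dots$, and $\rho$ has trace $\sigma$.

A proper prefix of $\rho$ ends in $p_i+q$ with $i<n$, so it has a pending $\tau$-transition. On $\rho$ itself, each $p_i$ with $i<n$ is eventually empty forever, $g$ is always empty, and the token on $q$ is never touched. Hence $P(\rho)=X$. ∎

**Proof of the Theorem.** If $F(N')\subseteq F(N)$, then by Lemma 1 every test failed by $N'$ is failed by $N$. Conversely, by Lemmas 1 and 2, a net fails $T_{\sigma,X}$ exactly when it has the failure $(\sigma,X)$. So if every test failed by $N'$ is failed by $N$, then $F(N')\subseteq F(N)$. ∎

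## 4. One test per specification

**Corollary.** *Every set $Z$ of pairs $(\sigma,X)$ equals $O(T)$ for some finitary test $T$. Hence each net $N$ has a test $T_N$ such that, for all nets $N'$,*

$$N\sqsubseteq_{\rm must}N'\iff N'\text{ must pass }T_N.$$

*Proof.* Take disjoint unmarked copies of the tests $T_{\sigma,X}$ for $(\sigma,X)\in Z$. Add a marked place $r$ and, for each copy, a transition $r\xrightarrow{\tau}p_0+q$ into that copy. Add also an unmarked place $g'$ and transitions $r\xrightarrow{\tau}g'$ and $g'\xrightarrow{w}\emptyset$.

An unsuccessful path with no pending $\tau$-transition must enter one of the copies, and then behaves as in Lemma 2. Thus $O(T)=Z$. For $T_N$, take $Z$ to be the complement of $F(N)$ and apply Lemma 1 and the Theorem. ∎

## Appendix. Sources without private places

Nothing above depends on this appendix.

Call a transition *starved* on a path if it is pending and occurs only finitely often. The *literal reading* of [3, Definition 6] adds no private places, and uses "starved" in place of "pending" to define justness and failures. We use that reading throughout the appendix and write $\tilde F(N)$ for the resulting failures. It agrees with convention (d) unless the net or the test has a visible source.

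### A counterexample

Let $N$ and $N'$ each have one marked place and one transition $v$, labelled $a$. In $N$ the transition only reads the place, so $N$ is the signal $a\triangleright\mathbf 0$ of [3]. In $N'$ it consumes and returns the token. In both nets $v$ is starved on every finite path and is not starved on the infinite one. Hence $\tilde F(N)=\tilde F(N')$.

Let $T$ have initial marking $r+q$ and transitions

$$u_1: r\xrightarrow{a}r,\qquad u_2: q\xrightarrow{a}g,\qquad g\xrightarrow{w}\emptyset .$$

In $T\|N'$, firing $(u_1,v)$ forever is unsuccessful. It is also just, since every step consumes the token of $N'$, which both $a$-transitions need. So $N'$ fails $T$.

In $T\|N$, an unsuccessful path fires only $(u_1,v)$, which consumes only from $r$. So $(u_2,v)$ is starved on every such path, and $N$ must pass $T$.

Thus $N\not\sqsubseteq_{\rm must}N'$, although the two nets have the same failures. The step of [3] that breaks is Claim 2 of Appendix B: $(u_2,v)$ can be starved while $v$ is not.

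### What remains true

**Proposition.** *Under the literal reading, for all nets $N$ and $N'$:*

1. *If $N\sqsubseteq_{\rm must}N'$, then $\tilde F(N')\subseteq\tilde F(N)$.*
2. *The converse holds if $N$ has no visible source. No restriction on $N'$ or on the tests is needed.*

*Proof.* By (1), $(u,*)$ is starved exactly when $u$ is, and $(*,v)$ is starved exactly when $v$ is. For a synchronisation, (1) gives

$$u\text{ pending and }v\text{ starved}\ \Longrightarrow\ (u,v)\text{ starved}.$$

The converse holds if $v$ is not a source, since then $v$ is starved whenever it is pending. It also holds if $u$ is the only transition of $T$ with its label, since then $v$ and $(u,v)$ occur equally often.

Let $\tilde O(T)$ consist of the pairs $(\mathrm{tr}(\rho),P(\rho))$ for unsuccessful paths $\rho$ of $T$ with no starved $\tau$-transition. Here $P(\rho)$ is still the set of pending labels. Projecting as in Lemma 1 shows that if a net $K$ fails $T$, then $\tilde F(K)\cap\tilde O(T)\ne\emptyset$. Merging as in Lemma 1 shows the converse in each of two cases:

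- (i) $K$ has no visible source;
- (ii) for each $(\sigma,X)\in\tilde O(T)$, each $x\in X$ labels only one transition of $T$.

Part 2 follows, using case (i) for $K=N$.

For part 1 it suffices to find, for each $(\sigma,X)$, a test that satisfies (ii) and has $\tilde O(T)=\{(\sigma,X)\}$. Let $Y$ be the set of actions of $X$ that occur in $\sigma$. Delete from $T_{\sigma,X}$ all transitions with labels in $Y$. For each $y\in Y$, add an unmarked place $c_y$ and the transitions

$$\emptyset\xrightarrow{y}c_y,\qquad 2c_y\xrightarrow{w}\emptyset .$$

For each $y\in Y$ and each place $p_i$, add $p_i+c_y\xrightarrow{\tau}p_{i+1}$ if $i<n$ and $a_{i+1}=y$, and add $p_i+c_y\xrightarrow{w}\emptyset$ otherwise. The test is finitary because $Y$ is countable, and each $x\in X$ now labels exactly one transition.

The unsuccessful paths are the prefixes of one path $\rho$, which follows $\sigma$ and takes the matching $\tau$-step after each action in $Y$. Any other step enables a $w$-transition. A proper prefix of $\rho$ ends with some $p_i$ marked, where $i<n$, so $p_i\xrightarrow{\tau}g$ is starved on it. On $\rho$ the pending transitions are the sources, labelled by $Y$, and the transitions $q\xrightarrow{x}g$ for $x\in X\setminus Y$. Hence $\tilde O(T)=\{(\sigma,X)\}$. ∎
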